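\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dc}{\rho^{\mathrm{Conv}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{\theta^\star}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks[2]
\title{Gaussian approximation for Polyak--Ruppert averaged stochastic approximation in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
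\maketitle

\begin{abstract}
We determine, up to a logarithm of the dimension, the accuracy of the Gaussian approximation for averaged stochastic approximation. For smooth, strongly monotone, possibly nonlinear recursions in $\R^d$ with i.i.d.\ observations, the error over convex sets for the centered average is at most $Cd\log(ed)/\sqrt n$. A linear model attains $d/\sqrt n$. Under directional moment bounds, the error for $r$ functionals of the average is at most $Cr\log(er)/\sqrt n$, with $C$ independent of $d$. The bounds cover constant, polynomial and harmonic step sizes, including steps so large that the average is not asymptotically linear. For linear recursions we obtain confidence ellipsoids with coverage error $O(n^{-1/2})$ for all $d\le cn/\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The method of Robbins and Monro \cite{rm} solves an equation $h(\ts)=0$ in $\R^d$ when the field $h(\theta)=\E F(\theta,Z_1)$ can only be sampled. Each observation is used once, in the update
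\begin{equation}\label{eq:sa}
 \theta_k=\theta_{k-1}-\alpha_kF(\theta_{k-1},Z_k),\qquad k\ge1 .
\end{equation}
Stochastic gradient descent (SGD) is the case in which $F$ is a gradient. Linear stochastic approximation (LSA) is the case $F(\theta,z)=A(z)\theta-b(z)$, which contains least squares and temporal difference learning. Let $\bar\theta_n$ be the average of the iterates, as in Ruppert \cite{ruppert} and Polyak and Juditsky \cite{pj}. For fixed $d$ and suitable steps, $\sqrt n(\bar\theta_n-\ts)$ is asymptotically normal with covariance
\[
 \Sigma_\infty=\bar A^{-1}\Cov(F(\ts,Z_1))\bar A^{-\top},\qquad \bar A=Dh(\ts).
\]

Confidence regions require a rate in this limit theorem, uniform over convex sets. For linear recursions with steps of order $k^{-\gamma}$, Samsonov et al.\ \cite{samsonov} proved the rate $n^{-1/4}$ up to logarithms. Wu et al.\ \cite{wu} and Butyrin et al.\ \cite{butyrin} improved it to $n^{-1/3}$. Cai et al.\ \cite{cai} gave dimension-explicit bounds for temporal difference learning, of order $n^{-\gamma/2}$ in $n$ at a finite-sample covariance. Recently Butyrin, Moulines, Naumov and Samsonov \cite{bmns} reached the optimal rate $n^{-1/2}$ for LSA with bounded coefficients and $1/2\le\gamma<1$. In their theorem the dimension is fixed and its effect is absorbed in the constant.

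The recursion \eqref{eq:sa} is used mainly when $d$ is large. One would therefore like to know how large $n$ must be in terms of $d$, and whether the rate $n^{-1/2}$ survives for a few coordinates of a large parameter. Neither existing method answers this. The papers \cite{samsonov,wu,butyrin,cai} split the average into a linear term and a remainder. With steps of size $\alpha$, each coordinate of the remainder has variance of order $\alpha d$, which need not be small. The paper \cite{bmns} avoids this split by bounding first and second differences in the observations pathwise. Such bounds carry the length of the noise vector, which is of order $\sqrt d$. The Stein bound of Fang and R\"ollin \cite{fr} used there adds a factor $d^{7/4}$.

\paragraph{Main contributions.}
We answer both questions, for nonlinear recursions and unbounded observations. Consider a well-conditioned model whose noise has bounded covariance and length of order $\sqrt d$. We show that the centered average is within
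\[
 C\,\frac{d\log(ed)}{\sqrt n}
\]
of the Gaussian law with the same covariance, and that the order $d/\sqrt n$ is attained by an LSA model. The critical dimension for the whole vector is thus $\sqrt n$, up to a logarithm. If the one-dimensional projections of the noise have bounded higher moments, the error for $r$ functionals is $Cr\log(er)/\sqrt n$, with no dependence on $d$. Both bounds hold for every slowly varying schedule with steps up to a fixed multiple of $1/d$. They extend to centering at the root, and they give confidence ellipsoids that need no estimate of a $d\times d$ matrix.

The proof has two parts. The first is a Stein bound over convex sets for functions of independent variables (Lemma~\ref{lem:stein}). Ehrhard's inequality \cite{ehrhard} shows that the Hessian of a smoothed convex indicator is dominated by the Hessian of a convex Lipschitz function, with no dimension factor. This makes boundedness assumptions unnecessary. The second part removes $d$ (Lemma~\ref{lem:key}). We do not bound the effects of replacing the observations one by one. Their weighted sum solves a stable recursion of the same type as \eqref{eq:sa}, and is smaller by a factor $\sqrt d$ than the triangle inequality suggests.

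\paragraph{Related work.}
For nonlinear SGD, convex-distance bounds were proved by Shao and Zhang \cite{shao} and Sheshukova et al.\ \cite{shesh}, and lower bounds by Belomestny et al.\ \cite{bns}. In growing dimension, Agrawalla et al.\ \cite{abg} proved a central limit theorem for one linear functional of the last iterate of least-squares SGD when $n\gtrsim d^{1+\delta}$. Their rate is slower than $n^{-1/4}$. Chang and Kuchibhotla \cite{ck} constructed offline estimators of regression contrasts that are asymptotically normal when $d\log^2n=o(n)$. Their Berry--Esseen bound for functionals of finite smoothness contains a term $(d/n)^{1/3}$.

For sums of independent vectors, the scale $d^2\asymp n$ goes back to Portnoy \cite{portnoy}. In our normalization, the bound of Bentkus \cite{bentkus} is $d^{7/4}/\sqrt n$, and that of Fang and Koike \cite{fk} is $d^{5/4}/\sqrt n$ up to a logarithm. The preprint \cite{mart} treats martingales with deterministic quadratic variation, and reports a result of Ling that removes the factor $d^{1/4}$ from Bentkus's bound; see also Zhilova \cite{zhilova}. We claim no priority for independent summands. In our problem the quadratic variation is random.

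Several devices are borrowed. The resampling identity is a variant of Chatterjee's \cite{chatterjee}. Combining monotonicity with antisymmetry to control a nonsmooth remainder is, in dimension one, an idea of Shao and Zhang \cite{sz19,sz25}. The symmetric fourth-order expansion follows \cite{fk}, the smoothing step follows G\"otze \cite{gotze}, and the self-bounding argument that avoids a factor $\log n$ follows Schulte and Yukich \cite{sy}.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm of a matrix or multilinear map, and $\|\cdot\|_{\rm F}$ for the Frobenius norm. For a random vector, $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. For a smooth map, $[f]_l=\max_{1\le i\le l}\sup_x\|D^if(x)\|$. Derivatives of $F$ act on $\theta$. The vector $\eta$ is standard Gaussian and independent of everything else, and $\Phi,\varphi$ are the standard normal distribution function and density. For random vectors of the same dimension,
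\[
 \dc(X,Y)=\sup\{|\Pp(X\in A)-\Pp(Y\in A)|:\ A\text{ convex and Borel}\}.
\]
Finally, put $e_k=\theta_k-\ts$, $\varepsilon_k=F(\ts,Z_k)$, $s_0=0$ and $s_k=\alpha_1+\dots+\alpha_k$.

\section{Main results}\label{sec:main}

All bounds are non-asymptotic. Unless stated otherwise, $c,c_*$ and $C$ denote positive constants that depend only on the parameters $L,\mu,R$ below. They do not depend on $n$, $d$, $r$ or the schedule.

\subsection{Upper and lower bounds for Gaussian approximation}

Let $r$ be the dimension of the statistic under study. Fix $r_*\ge r$, $d_*\ge1$ and $p=24$. For a random vector $\xi$ in $\R^d$ define the norm
\begin{equation}\label{eq:tn}
 \tn{\xi}=\max\Big\{\sup_{|u|=1}\|u^\top\xi\|_2,\quad
   r_*^{-1/2}\sup_{V}\|V\xi\|_p,\quad d_*^{-1/2}\|\xi\|_p\Big\},
\end{equation}
where $V$ ranges over the $r\times d$ matrices with $\|V\|\le1$.

\paragraph{A1.} The observations $Z_k$ are i.i.d. The function $F$ is measurable and $F(\cdot,z)$ is of class $C^4$. The starting point is deterministic, with $|\theta_0-\ts|\le R$.

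\paragraph{A2.} For all $\theta\in\R^d$, $1\le l\le4$ and unit vectors $u_1,\dots,u_l$,
\[
 \tn{F(\ts,Z_1)}\le L,\qquad \tn{D^lF(\theta,Z_1)[u_1,\dots,u_l]}\le L .
\]

\paragraph{A3.} There is $\mu>0$ such that $u^\top Dh(\theta)u\ge\mu|u|^2$ for all $\theta,u\in\R^d$.

\paragraph{A4.} The step sizes satisfy $\alpha_1d_*\le c_*$ and $0\le\alpha_{k+1}^{-1}-\alpha_k^{-1}\le\vartheta\le c_*$ for all $k\ge1$.

\medskip
Two cases of A2 are of interest.
\begin{itemize}
\item \emph{The whole vector.} Take $r=r_*=d_*=d$. Then A2 asks for bounded second moments in each direction and for lengths of order $\sqrt d$ in $L^p$. For LSA it suffices that $\|A(z)\|\le L$, $|\varepsilon_1|\le L\sqrt d$ and $\Cov(\varepsilon_1)\preceq L^2I_d$.
\item \emph{Directional moments.} Suppose that the vectors in A2 satisfy $\|u^\top\xi\|_p\le L$ for all unit $u$. By Minkowski's inequality, A2 then holds for every $r$ with $r_*=r$ and $d_*=d$. This covers least squares, ridge logistic regression and temporal difference learning with sub-Gaussian features and responses. The regression models may be misspecified.
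\end{itemize}
For LSA with $-\bar A$ Hurwitz, A3 holds in the coordinates $Q^{1/2}\theta$, where $\bar A^\top Q+Q\bar A=I_d$.

Assumption A4 allows constant steps. For large $k_0$ it also allows $\alpha_k=c_0(k+k_0)^{-\gamma}$, for any $\gamma<1$, and for $\gamma=1$ if $c_0\ge1/c_*$. The restriction $\alpha_1d_*\le c_*$ has the order of the stability threshold. For least squares with standard Gaussian design and noise, a constant step gives
\[
 \E|e_k|^2=\{1-2\alpha+\alpha^2(d+2)\}\E|e_{k-1}|^2+\alpha^2d ,
\]
which diverges if $\alpha>2/(d+2)$. If $\alpha d$ is a small constant and $n\alpha$ is large, the nonlinear part of each coordinate of $\sqrt n(\bar\theta_n-\ts)$ has variance of order one. The following theorem covers this regime.

\begin{theorem}\label{thm:main}
There are $c_*>0$ and $C<\infty$ such that the following holds under A1--A4 for every $n\ge1$. Let $f_1,\dots,f_n:\R^d\to\R^r$ be of class $C^4$ with $[f_k]_4\le1$, and put
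\[
 W=\frac1{\sqrt n}\sum_{k=1}^n\{f_k(\theta_k)-\E f_k(\theta_k)\},\qquad \Sigma=\Cov(W).
\]
If $\Sigma\succeq\sigma^2I_r$ for some $0<\sigma\le1$, then
\begin{equation}\label{eq:main}
 \dc(W,\Sigma^{1/2}\eta)\le\frac{C}{\sigma^2}\,\frac{r_*\log(er)}{\sqrt n}.
\end{equation}
\end{theorem}

The dimension $d$ enters only through the admissible step sizes. The functions $f_k$ can encode weighted averages and nonlinear functionals.

We now specialize to the Polyak--Ruppert average, center at the root and verify the covariance condition. Fix an $r\times d$ matrix $V$ with $\|V\|\le1$ and a burn-in $0\le m\le n/2$. Put
\[
 \bar\theta_n=\frac1{n-m}\sum_{k=m+1}^n\theta_k,\qquad
 T_n=\sqrt{n-m}\;V(\bar\theta_n-\ts),\qquad \Sigma_n=\Cov(T_n).
\]
Let $\iota=0$ if $h$ is affine, and $\iota=1$ otherwise.

\begin{theorem}\label{thm:root}
Assume A1--A4 and $V\Sigma_\infty V^\top\succeq2\sigma^2I_r$ with $0<\sigma\le1$. Suppose that
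\[
 \epsilon_n:=\sqrt{\alpha_1d_*}+\vartheta+(n\alpha_n)^{-1/2}\le c\,\sigma^2 .
\]
Then $\|\Sigma_n-V\Sigma_\infty V^\top\|\le C\epsilon_n$, $\Sigma_n\succeq\sigma^2I_r$, and
\begin{equation}\label{eq:root}
 \dc(T_n,\Sigma_n^{1/2}\eta)\le\frac{C}{\sigma^2\sqrt n}
 \Big\{r_*\log(er)+\sum_{k=m+1}^n\big(e^{-\mu s_k/4}+\iota\,\alpha_kd_*\big)\Big\}.
\end{equation}
Moreover, $\sum_{k\ge1}e^{-\mu s_k/4}\le C/\alpha_1$.
\end{theorem}

For LSA with $V=I_d$, $m=0$ and $\alpha_1$ of order $1/d$, the right side of \eqref{eq:root} has order $d\log(ed)/\sqrt n$. This is a dimension-explicit counterpart of \cite[Theorem~2.1]{bmns}, with the exact covariance in place of the covariance of the linear term. For nonlinear $h$ and steps of order $k^{-\gamma}$, the last term in \eqref{eq:root} has the order $n^{1/2-\gamma}$ shown to be unavoidable in \cite{bns}. The next two schedules make the bias terms small.

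\begin{corollary}\label{cor:schedules}
Assume A1--A3 and $V\Sigma_\infty V^\top\succeq2\sigma^2I_r$ with $0<\sigma\le1$. Fix $0<\kappa\le1/2$ and let $m=\lfloor\kappa n\rfloor$, $n\ge2$. There are constants $a$ and $C$, depending only on $L,\mu,R,\sigma,\kappa$, with the following properties.
\begin{enumerate}
\item[(a)] If $h$ is affine and the step is a constant $\alpha$ with $a\,n^{-1}\log n\le\alpha\le(ad_*)^{-1}$, then
\[
 \dc(T_n,\Sigma_n^{1/2}\eta)\le C\,r_*\log(er)\,n^{-1/2}.
\]
\item[(b)] For general $h$ and $\alpha_k=a/(k+a^2d_*)$,
\[
 \dc(T_n,\Sigma_n^{1/2}\eta)\le C\,\{r_*\log(er)+d_*\}\,n^{-1/2}.
\]
\end{enumerate}
\end{corollary}

Under directional moments, part (a) gives the rate $n^{-1/2}$ for any fixed number of contrasts, uniformly over $d\le n/(a^2\log n)$. Part (b) gives the rate $d\log(ed)/\sqrt n$ at the root for the whole vector of a nonlinear recursion.

The linear dependence on $r$ cannot be improved under A2, even with additive noise.

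\begin{proposition}\label{prop:lower}
There are absolute constants $L,c,n_0$ with the following property. For all $1\le r\le d$ and $n\ge n_0$ there is a centered law on $\R^d$ with covariance $I_d$ such that $F(\theta,z)=\theta-z$ and $\theta_0=0$ satisfy A1--A3 with $r_*=r$, $d_*=d$, $\mu=1$, and
\[
 \dc(T_n,\Sigma_n^{1/2}\eta)\ge c\min\{1,\,r/\sqrt n\}.
\]
Here $V$ is the projection on the first $r$ coordinates. The bound holds for every burn-in and schedule allowed in Theorem~\ref{thm:root} with $\sigma^2=1/2$.
\end{proposition}

For $r=d$ the upper and lower bounds differ by the factor $\log(ed)$, and we do not know whether this factor is needed. The example has only two bounded directional moments. Under the stronger directional condition, the optimal power of $r$ is left open. We have also not optimized the moment order $p$ or the dependence on $L/\mu$.

\section{Confidence ellipsoids from parallel runs}\label{sec:ci}

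When $\alpha_kd_*$ does not vanish, $\Sigma_n$ need not be close to $V\Sigma_\infty V^\top$. Independent runs allow inference without knowing either matrix, as in \cite{im,zhu}. Take $B>r$ disjoint blocks of $n$ observations and run \eqref{eq:sa} on each, with the same starting point and steps. Let $\bar\psi$ and $\widehat S$ be the sample mean and the unbiased sample covariance of the $B$ values of $V\bar\theta_n$. For a level $0<\ell<1$, let $q$ be the $\ell$-quantile of Hotelling's law $\frac{r(B-1)}{B-r}\,\mathrm F_{r,B-r}$, and put
\[
 \mathcal C=\big\{\psi\in\R^r:\ B\,(u^\top(\bar\psi-\psi))^2\le q\,u^\top\widehat Su\ \text{ for all }u\in\R^r\big\}.
\]

\begin{corollary}\label{cor:coverage}
If $\Sigma_n\succ0$, then
\[
 |\Pp(V\ts\in\mathcal C)-\ell|\le2B\,\dc(T_n,\Sigma_n^{1/2}\eta).
\]
In particular, in Corollary~\ref{cor:schedules}(a) with directional moments, the coverage error is at most $CBr\log(er)/\sqrt n$ for every $d\le n/(a^2\log n)$.
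\end{corollary}

The procedure makes one pass over the $Bn$ observations. For fixed $B$ and $r$ it uses $O(d)$ memory.

\section{Proofs of the main results}\label{sec:proofs}

Throughout the proofs,
\[
 \wt x=1+|x-\ts|,\qquad \lambda_{j,k}=e^{-\mu(s_k-s_j)/4},\qquad
 G_{j+1:k}=\prod_{i=j+1}^k(I_d-\alpha_i\bar A).
\]
For $k\ge j$, let $X_{j,k}(x)$ be the value at time $k$ of the recursion started from $x$ at time $j$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Replacing $f_k$ by $\sigma\Sigma^{-1/2}f_k$ preserves both $[f_k]_4\le1$ and the convex distance. We may therefore assume $\Sigma=\sigma^2I_r$.

\paragraph{A martingale representation.}
Given functions $\phi_1,\dots,\phi_n$ on $\R^d$, define
\begin{equation}\label{eq:UM}
\begin{aligned}
 U_j(x)&=\sum_{k=j}^n\E\phi_k(X_{j,k}(x)),\\
 M_j(x,z)&=U_j(x-\alpha_jF(x,z))-\E U_j(x-\alpha_jF(x,Z_1)).
\end{aligned}
\end{equation}
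Then $\E M_j(x,Z_1)=0$ for every $x$. By the Markov property, the Doob decomposition is
\begin{equation}\label{eq:doob}
 \sum_{k=1}^n\{\phi_k(\theta_k)-\E\phi_k(\theta_k)\}=\sum_{j=1}^nM_j(\theta_{j-1},Z_j).
\end{equation}
We take $\phi_k=f_k/\sqrt n$, so that both sides equal $W$. Lemma~\ref{lem:M}(a) applies with $K=n^{-1/2}$.

\paragraph{Replacing one observation.}
Let $(Z_j')$ be an independent copy of $(Z_j)$, and let $\tau_j$ exchange $Z_j$ and $Z_j'$. Put
\begin{equation}\label{eq:deltas}
 \Delta_j=W-\tau_jW,\qquad \delta_j=M_j(\theta_{j-1},Z_j)-M_j(\theta_{j-1},Z_j').
\end{equation}
Then $\tau_j\delta_j=-\delta_j$ and $\sum_j\E[\delta_j\mid Z_1,\dots,Z_n]=W$. Define
\begin{equation}\label{eq:betas}
\begin{gathered}
 T=\frac12\sum_j\delta_j\Delta_j^\top,\qquad
 \beta_1=\big(\E\|T-\Cov(W)\|_{\rm F}^2\big)^{1/2},\\
 \beta_2=\E\Big|\sum_j|\eta^\top\delta_j|\,\Delta_j\Big|,\qquad
 \beta_3=\E\Big|\sum_j|\delta_j^\top(\eta\eta^\top-I_r)\Delta_j|\,\Delta_j\Big| .
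\end{gathered}
\end{equation}
We shall prove
\begin{equation}\label{eq:goal}
 \beta_1+\beta_2\le C\,r_*/\sqrt n,\qquad \beta_3\le C\,r_*^{3/2}/n .
\end{equation}
Passing to $W/\sigma$ multiplies $\beta_1,\beta_2$ by $\sigma^{-2}$ and $\beta_3$ by $\sigma^{-3}$. Lemma~\ref{lem:stein}, applied with $\beta=C\sigma^{-2}r_*/\sqrt n$, then gives \eqref{eq:main}.

\paragraph{The matrix $T$.}
Let $H_j(x)=\E[M_j(x,Z_1)M_j(x,Z_1)^\top]$. By \eqref{eq:doob}, $\Cov(W)=\sum_j\E H_j(\theta_{j-1})$. Hence $T-\Cov(W)$ equals
\[
 \frac12\sum_j\delta_j(\Delta_j-\delta_j)^\top
 +\sum_j\Big\{\frac12\delta_j\delta_j^\top-H_j(\theta_{j-1})\Big\}
 +\sum_j\{H_j(\theta_{j-1})-\E H_j(\theta_{j-1})\}.
\]
Lemma~\ref{lem:second} gives $\|\delta_j\|_8\le C\sqrt{r_*/n}$. For the first sum, use the identity $\|P\|_{\rm F}^2=\E|P^\top\eta|^2$, valid for fixed matrices $P$, and apply Lemma~\ref{lem:key} with $c_j=\eta^\top\delta_j$. The resulting $L^2$ bound is $Cr_*/\sqrt n$. The terms of the second sum are martingale differences, so its squared $L^2$ norm is at most $\sum_j\E|\delta_j|^4\le Cr_*^2/n$.

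For the third sum, \eqref{eq:Mweak} and Cauchy--Schwarz bound the first two derivatives of each entry of $H_j$ by $C\wt x^4/n$. By Lemma~\ref{lem:M}(b), each of the $r^2$ entries of this sum has variance at most $C/n$. Since $r\le r_*$, the bound on $\beta_1$ follows.

\paragraph{The two remainder terms.}
Given $\eta$, the vectors $|\eta^\top\delta_j|\,\delta_j$ are martingale differences, because they change sign under $\tau_j$. Their sum has squared $L^2$ norm $\sum_j\E|\delta_j|^4\le Cr_*^2/n$. Lemma~\ref{lem:key} with $c_j=|\eta^\top\delta_j|$ controls the rest of $\beta_2$.

Let $\xi_j$ be the $j$th summand in $\beta_3$, so that $\tau_j\xi_j=-\xi_j$. For fixed vectors $x,y$ we have $\E(x^\top(\eta\eta^\top-I_r)y)^2\le2|x|^2|y|^2$. Integrate over $\eta$ first. Then apply H\"older's inequality with three factors in $L^6$, together with Lemma~\ref{lem:second}. For $i<j$ this gives
\[
 \|\xi_j\|_2\le C(r_*/n)^{3/2},\qquad
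 \|\xi_j-\tau_i\xi_j\|_2+\|\xi_i-\tau_j\xi_i\|_2\le C(r_*/n)^{3/2}\alpha_i\sqrt{d_*}\,\lambda_{i,j}.
\]
By \eqref{eq:kernel} and A4, $\sum_{i<j\le n}\alpha_i^2d_*\lambda_{i,j}^2\le C\sum_{i\le n}\alpha_id_*\le Cn$. Lemma~\ref{lem:swap} now gives $\beta_3^2\le Cr_*^3/n^2$. This proves \eqref{eq:goal}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:root} and Corollary~\ref{cor:schedules}}

\paragraph{The covariance.}
Put $N=n-m$ and use \eqref{eq:UM} with $\phi_k(x)=N^{-1/2}\mathbf 1\{k>m\}Vx$. Define
\[
 Q_j=\alpha_j\sum_{k=j\vee(m+1)}^nG_{j+1:k}.
\]
By \eqref{eq:flow-lin} and \eqref{eq:kernel}, $\|\alpha_jDU_j(\ts)-N^{-1/2}VQ_j\|\le C\sqrt{\alpha_1d_*/n}$. Now use \eqref{eq:Mlin}, the bound $[U_j]_2\le C/(\alpha_j\sqrt n)$ and A2. For a unit vector $u$ they give
\[
 \big\|u^\top\{M_j(\theta_{j-1},Z_j)+N^{-1/2}VQ_j\varepsilon_j\}\big\|_2
 \le Cn^{-1/2}\big(\sqrt{\alpha_1d_*}+\|e_{j-1}\|_2\big).
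\]
The variables on the left are martingale differences. By \eqref{eq:flow-mom}, $n^{-1}\sum_{j\le n}\|e_{j-1}\|_2^2\le C\epsilon_n^2$. Their sum therefore has $L^2$ norm at most $C\epsilon_n$.

For $j\le m$ we have $\|Q_j\|\le\alpha_j\sum_{k>m}\lambda_{j,k}^2\le C\lambda_{j,m}$. For $j>m$, telescoping gives
\[
 Q_j-\bar A^{-1}=-\bar A^{-1}G_{j+1:n+1}+\sum_{k=j}^n(\alpha_j-\alpha_{k+1})G_{j+1:k}.
\]
By A4, $0\le\alpha_j-\alpha_{k+1}\le\vartheta\alpha_j\alpha_{k+1}(k+1-j)\le\vartheta\alpha_j(s_{k+1}-s_j)$. Hence $\|Q_j-\bar A^{-1}\|\le C(\lambda_{j,n}+\vartheta)$. Since $\sum_{j\le k}\lambda_{j,k}\le C/\alpha_n$ for $k\le n$, we conclude that
\[
 \Big\|u^\top\Big\{T_n-\E T_n+N^{-1/2}\sum_{j=m+1}^nV\bar A^{-1}\varepsilon_j\Big\}\Big\|_2\le C\epsilon_n .
\]
As $\|\Sigma_\infty\|\le L^2/\mu^2$, this proves $\|\Sigma_n-V\Sigma_\infty V^\top\|\le C\epsilon_n$. It gives $\Sigma_n\succeq\sigma^2I_r$ if $c$ is small.

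\paragraph{The mean.}
Taking expectations in \eqref{eq:sa},
\[
 \E e_k=(I_d-\alpha_k\bar A)\E e_{k-1}-\alpha_k\E\{h(\theta_{k-1})-\bar Ae_{k-1}\}.
\]
The last expectation has norm at most $\iota L\|e_{k-1}\|_2^2\le C\iota(\lambda_{0,k}+\alpha_kd_*)$. Iterating and using \eqref{eq:kernel} gives $|\E e_k|\le C(\lambda_{0,k}+\iota\alpha_kd_*)$. Shifting a Gaussian law with covariance $\Sigma_n$ by $\E T_n$ changes it by at most $|\E T_n|/\sigma$ in total variation. Theorem~\ref{thm:main}, applied to $T_n-\E T_n$ after scaling by $1/\sqrt2$, now yields \eqref{eq:root}. The last assertion of Theorem~\ref{thm:root} is contained in \eqref{eq:kernel}.

\paragraph{The two schedules.}
In (a) we have $\epsilon_n\le Ca^{-1/2}$, and $e^{-\mu s_k/4}\le n^{-a\mu\kappa/4}$ for $k>m$. In (b) we may assume $n\ge a^2d_*$, since otherwise the bound is trivial for large $C$. Then $\epsilon_n\le Ca^{-1/2}$, $1/\alpha_1\le2ad_*$ and $\sum_{m<k\le n}\alpha_k\le a/\kappa$. In both cases A4 and the condition on $\epsilon_n$ hold for large $a$, and \eqref{eq:root} gives the claim.\hfill$\square$

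\subsection{Proof of Proposition~\ref{prop:lower}}

\paragraph{The model.}
It suffices to treat $r\le\sqrt n$. For larger $r$, apply the construction to $\lfloor\sqrt n\rfloor$ coordinates and note that projection does not increase $\dc$. Let the coordinates of $Z_1$ be independent. The first $r$ are standardized Bernoulli variables with parameter $1/(4r)$, and the others are standard normal. The squared length of the first block is at most $Cr(1+\mathsf N)$, where $\mathsf N$ is binomial with mean $1/4$. So A2 holds with an absolute constant $L$. A coordinate $z$ of the first block satisfies
\[
 \E z^3\ge\sqrt r,\qquad \E|z|^3\le C\sqrt r,\qquad \E z^4\le Cr .
\]

Here the $Q_j$ are scalars in $[0,C]$. The vector $\Sigma_n^{-1/2}T_n$ has i.i.d.\ coordinates $Y_1,\dots,Y_r$. Each is distributed as $\sum_j\xi_j$, where $\xi_j=Q_jz_j/(\sum_iQ_i^2)^{1/2}$ and the $z_j$ are independent copies of $z$. Put $t=\sqrt{r/n}$. H\"older's inequality and $\Sigma_n\succeq I_r/2$ give
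\[
 m_3:=\sum_j\E\xi_j^3\ge t,\qquad \sum_j\E|\xi_j|^3\le Ct,\qquad \sum_j\E\xi_j^4\le Ct^2,\qquad \E\xi_j^2\le C/n.
\]

\paragraph{One coordinate.}
Let $\psi:\R\to\R$ be smooth. Replace the $\xi_j$ one at a time by Gaussian variables with the same variances. Taylor's formula gives
\[
 \E\psi(Y_1)-\E\psi(\eta_1)=\tfrac16\sum_j\E\xi_j^3\;\E\psi'''(R_j)+O(t^2[\psi]_4),
\]
where $R_j$ is the sum of the other terms at step $j$. A second replacement argument gives $\E\psi'''(R_j)=\E\psi'''(\eta_1)+O(t[\psi]_6)$. Thus
\begin{equation}\label{eq:edge}
 \E\psi(Y_1)-\E\psi(\eta_1)=\tfrac16m_3\,\E\psi'''(\eta_1)+O(t^2[\psi]_6).
\end{equation}
The function $\psi=\Phi$ is monotone, takes values in $[0,1]$ and has $\E\psi'''(\eta_1)\ne0$. This proves the proposition for $r$ below any fixed $r_0$, once $n$ is large.

\paragraph{A convex set that uses all coordinates.}
Let $\phi(y)=\sqrt{1+(y-1)^2}-b$, with $b$ chosen so that $\E\phi(\eta_1)=0$. This function is convex and has bounded derivatives. Also $\E\phi'''(\eta_1)=\E[\eta_1\phi''(\eta_1)]>0$, because $\phi''(y)>\phi''(-y)$ for $y>0$. The function
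\[
 \mathcal H(y)=\Phi\Big(r^{-1/2}\sum_{i=1}^r\phi(y_i)\Big)
\]
takes values in $[0,1]$ and has convex sublevel sets. Hence $\E\mathcal H(Y)-\E\mathcal H(\eta)\le\dc(Y,\eta)$.

Replace the $Y_i$ by the $\eta_i$ one at a time. At step $i$, apply \eqref{eq:edge} to $\psi_i(y)=\E\Phi(S_i+r^{-1/2}\phi(y))$, where $S_i$ collects the other coordinates. We have $[\psi_i]_6\le Cr^{-1/2}$ and
\[
 \E\psi_i'''(\eta_1)=r^{-1/2}\,\E\varphi(S_i)\,\E\phi'''(\eta_1)+O(1/r).
\]
By \eqref{eq:edge}, $|\E S_i|\le C\sqrt r\,t\le C$. Also $\Var(S_i)\le1$, since $\phi$ is $1$-Lipschitz. So $\E\varphi(S_i)\ge c$. As $t\le r^{-1/2}$, each step contributes at least $ctr^{-1/2}-Ct/r$. For $r\ge r_0$, with $r_0$ an absolute constant, the $r$ steps add up to at least $c't\sqrt r=c'r/\sqrt n$.\hfill$\square$

\appendix

\section{Auxiliary lemmas}\label{app:aux}

\subsection{Moment bounds for the recursion}

Take $c_*\le\min(1,\mu/16)$. By A4, $\alpha_k/\alpha_{k+1}\le1+c_*\alpha_k\le2$, and therefore $\alpha_k/\alpha_{k+1}\le1+2c_*\alpha_{k+1}$. Hence $\alpha_j\le\alpha_k\lambda_{j,k}^{-1/2}$ for $1\le j\le k$. The sums $\sum_{j\le k}\alpha_j\lambda_{j,k}^{1/2}$ and $\sum_{k\ge j}\alpha_k\lambda_{j,k}^{1/2}$ are bounded by comparison with an integral. It follows that
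\begin{equation}\label{eq:kernel}
 \sum_{j=1}^k\alpha_j\lambda_{j,k}\le C,\qquad
 \sum_{j=1}^k\alpha_j^2\lambda_{j,k}\le C\alpha_k,\qquad
 \sum_{k\ge j}\lambda_{j,k}\le\frac C{\alpha_j}.
\end{equation}
We also use $\lambda_{j,k-1}\le C\lambda_{j,k}$. For small $c_*$ we have $\|I_d-\alpha_k\bar A\|^2\le1-2\mu\alpha_k+L^2\alpha_k^2\le e^{-\mu\alpha_k}$, so $\|G_{j+1:k}\|\le\lambda_{j,k}^2$.

For $q\ge2$ and random vectors with $\E[\xi\mid y]=0$, the uniform smoothness inequality (see \cite{hntw}) states that
\begin{equation}\label{eq:smooth}
 \|y+\xi\|_q^2\le\|y\|_q^2+(q-1)\|\xi\|_q^2 .
\end{equation}
In particular, $\|\sum_j\xi_j\|_q^2\le(q-1)\sum_j\|\xi_j\|_q^2$ for martingale differences.

By A2 and Minkowski's inequality, $\tn{F(x,Z_1)-F(y,Z_1)}\le L|x-y|$ and $\tn{F(x,Z_1)}\le L\wt x$. Note also that $|\E\xi|\le\tn\xi$. All random derivatives below are continuous in $x$ and locally bounded in $L^2$. They are thus uniformly integrable, which justifies differentiation under expectations.

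\begin{lemma}\label{lem:stab}
Let $2\le q\le p$, and let $\E_k$ denote conditional expectation with respect to a filtration. Suppose that adapted vectors satisfy $x_k=x_{k-1}-\alpha_k(Y_k+\zeta_k)$ for $k>j$, with
\[
 x_{k-1}^\top\E_{k-1}Y_k\ge\mu|x_{k-1}|^2,\qquad
 |\E_{k-1}Y_k|\le L|x_{k-1}|,\qquad
 \|Y_k\|_q\le L\sqrt{d_*}\,\|x_{k-1}\|_q .
\]
Put $z_k=\|\E_{k-1}\zeta_k\|_q+\sqrt{\alpha_k}\,\|\zeta_k\|_q$. Under A4,
\[
 \|x_k\|_q^2\le\lambda_{j,k}^4\|x_j\|_q^2+C\sum_{i=j+1}^k\alpha_i\lambda_{i,k}^4z_i^2 .
\]
If $x_j=0$, then $z_i\le z$ for all $i$ implies $\|x_k\|_q\le Cz$, and $z_i\le z\lambda_{j,i}$ for all $i$ implies $\|x_k\|_q\le Cz\lambda_{j,k}$.
\end{lemma}
\begin{proof}
Let $y=\E_{k-1}x_k$. Expanding the square and using Young's inequality,
\[
 |y|^2\le(1-\tfrac32\mu\alpha_k+2L^2\alpha_k^2)|x_{k-1}|^2+C\alpha_k|\E_{k-1}\zeta_k|^2 .
\]
Also $\|x_k-y\|_q\le2\alpha_k(L\sqrt{d_*}\|x_{k-1}\|_q+\|\zeta_k\|_q)$. Since $\alpha_kd_*\le c_*$, \eqref{eq:smooth} gives
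$\|x_k\|_q^2\le(1-\mu\alpha_k)\|x_{k-1}\|_q^2+C\alpha_kz_k^2$ for small $c_*$. Iterate this inequality and use \eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:flow}
Assume A1--A4. For $0\le j\le k$ with $k\ge1$, for $1\le l\le4$ and for unit vectors $u,u_1,\dots,u_l$,
\begin{align}
 \|X_{j,k}(x)-\ts\|_p&\le\lambda_{j,k}|x-\ts|+C\sqrt{\alpha_kd_*},\label{eq:flow-mom}\\
 \|X_{j,k}(x)-X_{j,k}(y)\|_p&\le\lambda_{j,k}|x-y|,\label{eq:flow-lip}\\
 \|D^lX_{j,k}(x)[u_1,\dots,u_l]\|_{p/l}&\le C\lambda_{j,k},\label{eq:flow-der}\\
 \|(DX_{j,k}(\ts)-G_{j+1:k})u\|_2&\le C\sqrt{\alpha_1d_*}\,\lambda_{j,k}.\label{eq:flow-lin}
\end{align}
In particular, $\|\wt{X_{j,k}(x)}\|_p\le C\wt x$ and $\|\wt{\theta_k}\|_p\le C$.
\end{lemma}
\begin{proof}
Abbreviate $X_k=X_{j,k}(x)$. We apply Lemma~\ref{lem:stab}. In each case the conditions on $Y_k$ follow from A2, A3 and the independence of $Z_k$ from the past.

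For \eqref{eq:flow-mom}, take $Y_k=F(X_{k-1},Z_k)-\varepsilon_k$ and $\zeta_k=\varepsilon_k$. Then $z_k\le L\sqrt{\alpha_kd_*}$. For \eqref{eq:flow-lip}, take $\zeta_k=0$.

For \eqref{eq:flow-der}, let $x_k$ be the derivative in question and take $Y_k=DF(X_{k-1},Z_k)x_{k-1}$. If $l=1$, then $\zeta_k=0$. If $l\ge2$, then $x_j=0$, and $\zeta_k$ is a sum of terms $D^iF(X_{k-1},Z_k)[v_1,\dots,v_i]$ with $i\ge2$. Here $v_1,\dots,v_i$ are lower derivatives of $X_{k-1}$ whose orders add up to $l$. By A2, H\"older's inequality and induction on $l$, we get $z_k\le C\lambda_{j,k}$ with $q=p/l$.

For \eqref{eq:flow-lin}, take $x=\ts$, the same form of $Y_k$, and $\zeta_k=(DF(X_{k-1},Z_k)-\bar A)G_{j+1:k-1}u$. Since $\|Dh(y)-\bar A\|\le L|y-\ts|$, \eqref{eq:flow-mom} gives $z_k\le C\sqrt{\alpha_1d_*}\lambda_{j,k}$.
\end{proof}

\subsection{Resampling independent coordinates}

The swaps $\tau_j$ are commuting, measure-preserving involutions.

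\begin{lemma}\label{lem:swap}
If square-integrable vectors satisfy $\tau_j\xi_j=-\xi_j$ for each $j$, then
\[
 \Big\|\sum_j\xi_j\Big\|_2^2\le\sum_j\|\xi_j\|_2^2+\frac14\sum_{i\ne j}\|\xi_j-\tau_i\xi_j\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $i\ne j$. Applying $\tau_j$, $\tau_i$ and $\tau_i\tau_j$ inside the expectation shows that $\E[\xi_i^\top\xi_j]$ equals each of $-\E[(\tau_j\xi_i)^\top\xi_j]$, $-\E[\xi_i^\top\tau_i\xi_j]$ and $\E[(\tau_j\xi_i)^\top\tau_i\xi_j]$. Hence
\[
 4\,\E[\xi_i^\top\xi_j]=\E[(\xi_i-\tau_j\xi_i)^\top(\xi_j-\tau_i\xi_j)].
\]
Now use $x^\top y\le(|x|^2+|y|^2)/2$.
\end{proof}

\subsection{Gaussian smoothing of convex sets}

Let $A\subset\R^r$ be a convex Borel set. For $a>0$, the sets $A^a=\{x:\operatorname{dist}(x,A)\le a\}$ and $A^{-a}=\{x:\operatorname{dist}(x,A^c)>a\}$ are convex. We use two published results. The first is the strip bound \cite{ball,bentkus}: for an absolute constant $C$,
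\begin{equation}\label{eq:strip}
 \Pp(\eta\in A^a\setminus A^{-a})\le Cr^{1/4}a .
\end{equation}
The second is Ehrhard's inequality \cite{ehrhard}: the map $A\mapsto\Phi^{-1}(\Pp(\eta\in A))$ is concave under Minkowski convex combinations of nonempty convex sets.

\begin{lemma}\label{lem:ehrhard}
Let $A$ be convex, $s>0$ and $g(x)=\Pp(x+s\eta\in A)$. The superlevel sets of $g$ are convex, and
\begin{equation}\label{eq:hess}
 \|D^2g\|_{\rm F}\le s^{-2}\sqrt{2g(1-g)} .
\end{equation}
Moreover, there is a convex function $\Psi$ of class $C^2$ such that
\begin{equation}\label{eq:dominate}
 |\nabla\Psi(x)|\le1/s,\qquad |D^2g(x)[y,y]|\le D^2\Psi(x)[y,y]\qquad(x,y\in\R^r).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $0<g<1$, since otherwise $g$ is constant. We have
\[
 s^2D^2g(x)=\E[(\mathbf 1_A(x+s\eta)-g(x))(\eta\eta^\top-I_r)].
\]
For symmetric $P$, $\Var(\eta^\top P\eta)=2\|P\|_{\rm F}^2$. Cauchy--Schwarz then gives \eqref{eq:hess}.

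By Ehrhard's inequality, the smooth function $w=-\Phi^{-1}(g)$ is convex. Among events of a given probability, a half-space maximizes the integral of $u^\top\eta$. Therefore $s|\nabla g|\le\varphi(w)$, that is, $|\nabla w|\le1/s$. Differentiating $g=\Phi(-w)$ twice gives
\[
 D^2g[y,y]=-\varphi(w)D^2w[y,y]+w\varphi(w)(y^\top\nabla w)^2 .
\]
Choose $\chi$ with $\chi'(v)=\int_{-\infty}^v|t|\varphi(t)\,dt$. Then $\varphi(v)\le\chi'(v)\le2\varphi(0)<1$ and $\chi''(v)=|v|\varphi(v)$. So $\Psi=\chi\circ w$ satisfies \eqref{eq:dominate}.
\end{proof}

\subsection{A Stein bound over convex sets}

\begin{lemma}\label{lem:stein}
Let $W\in\R^r$ be a function of independent variables $Z_1,\dots,Z_n$, with $\E W=0$, $\Cov(W)=I_r$ and $W\in L^4$. Put $\Delta_j=W-\tau_jW$. Let $\delta_j\in L^4$ be functions of $(Z,Z')$ such that $\tau_j\delta_j=-\delta_j$ and $\sum_j\E[\delta_j\mid Z]=W$. Define $\beta_1,\beta_2,\beta_3$ by \eqref{eq:betas}. If $\beta>0$ satisfies $\beta_1,\beta_2\le\beta$ and $\beta_3\le\beta^2$, then
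\[
 \dc(W,\eta)\le C\beta\log(er)
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Put $\varrho=\dc(W,\eta)$. We may assume $\beta\log(er)\le1/2$. For $0<t\le1$ and convex $A$, let $\omega=\sqrt{1-t}$ and $\psi_A(t)=\Pp(\omega W+\sqrt t\,\eta\in A)$.

\smallskip\noindent\emph{1. Smoothing.}
Fix $t\le1/2$ and put $\nu(A)=\Pp(\omega W\in A)-\Pp(\omega\eta\in A)$. Then $\sup_A|\nu(A)|=\varrho$ and $\psi_A(t)-\psi_A(1)=\E\nu(A-\sqrt t\,\eta)$. Let $a=2\sqrt{rt}$, so that $\Pp(\sqrt t|\eta|>a)\le1/4$. For $|y|\le a$ we have
\[
 A\subset A^a-y\subset A^{2a},\qquad A^{-2a}\subset A^{-a}-y\subset A .
\]
By \eqref{eq:strip}, $\nu(A^a-y)\ge\nu(A)-Cr^{1/4}a$ and $\nu(A^{-a}-y)\le\nu(A)+Cr^{1/4}a$. Use $A^a$ if $\nu(A)\ge0$, and $A^{-a}$ otherwise. This yields
\[
 \sup_{A'}|\psi_{A'}(t)-\psi_{A'}(1)|\ge\tfrac34(|\nu(A)|-Cr^{1/4}a)-\tfrac14\varrho .
\]
Taking the supremum over $A$,
\begin{equation}\label{eq:smoothing}
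 \varrho\le2\sup_A|\psi_A(t)-\psi_A(1)|+Cr^{3/4}\sqrt t .
\end{equation}

\smallskip\noindent\emph{2. The derivative of the interpolation.}
Fix $A$ and $0<t<1$, and let $g(x)=\Pp(x+\sqrt t\,\eta\in A)$. The heat equation gives
\[
 2\psi_A'(t)=\E\tr D^2g(\omega W)-\omega^{-1}\E[W^\top\nabla g(\omega W)].
\]
Put $\phi_j(u)=D^2g(\omega(W-u\Delta_j))[\delta_j,\Delta_j]$. The two properties of $\delta_j$ imply
\[
 \omega^{-1}\E[W^\top\nabla g(\omega W)]
 =\frac1{2\omega}\sum_j\E\big[\delta_j^\top\{\nabla g(\omega W)-\nabla g(\omega\tau_jW)\}\big]
 =\frac12\sum_j\E\int_0^1\phi_j(u)\,du .
\]
Therefore
\begin{equation}\label{eq:deriv}
 2\psi_A'(t)=\E\tr\{(I_r-T)D^2g(\omega W)\}-\mathcal R,\qquad
 \mathcal R=\frac12\sum_j\E\int_0^1\{\phi_j(u)-\phi_j(0)\}\,du .
\end{equation}

\smallskip\noindent\emph{3. The main term.}
We have $g(1-g)=\int_0^1(1-2v)\mathbf 1\{g>v\}\,dv$, and the sets $\{g>v\}$ are convex. Hence
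\[
 \E[g(1-g)(\omega W)]\le\E[g(1-g)(\omega\eta)]+\varrho .
\]
Let $\eta',\eta''$ be independent copies of $\eta$. The expectation on the right is the probability that $\omega\eta+\sqrt t\,\eta'\in A$ and $\omega\eta+\sqrt t\,\eta''\notin A$. The midpoint of these two points is $\mathcal N(0,(1-t/2)I_r)$. It is independent of their half-difference $Y\sim\mathcal N(0,(t/2)I_r)$. On the event in question, the midpoint lies in $A^{|Y|}\setminus A^{-|Y|}$. By \eqref{eq:strip}, the probability is at most $Cr^{3/4}\sqrt t$. Now \eqref{eq:hess} and Cauchy--Schwarz bound the first term in \eqref{eq:deriv} by
\begin{equation}\label{eq:mainterm}
 \frac{C\beta}t\Big\{\min(1,r^{3/8}t^{1/4})+\sqrt\varrho\Big\}.
\end{equation}

\smallskip\noindent\emph{4. The remainder.}
Since $\tau_j\phi_j(0)=\phi_j(1)$, we have $\E\phi_j(0)=\E\phi_j(1)$. The fundamental theorem of calculus and the trapezoidal rule therefore give two bounds:
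\begin{equation}\label{eq:tworem}
 |\mathcal R|\le\sum_j\E\int_0^1|\phi_j'(u)|\,du,\qquad
 |\mathcal R|\le\sum_j\E\int_0^1|\phi_j''(u)|\,du .
\end{equation}
Put $s=\sqrt{t/2}$ and $\tilde g(x)=\Pp(x+s\eta\in A)$, so that $g(x)=\E\tilde g(x+s\eta)$. Let $\Psi$ be the function associated with $\tilde g$ in Lemma~\ref{lem:ehrhard}. Define
\[
 a_{j,1}=|\eta^\top\delta_j|,\qquad a_{j,2}=|\delta_j^\top(\eta\eta^\top-I_r)\Delta_j| .
\]
Keep two derivatives in the direction $\Delta_j$ on $\tilde g$, and move the others to the Gaussian density. By \eqref{eq:dominate} and $\omega\le1$, for $l=1,2$,
\[
 |\phi_j^{(l)}(u)|\le\omega s^{-l}\,\E_\eta\big[a_{j,l}\,
      D^2\Psi(\omega(W-u\Delta_j)+s\eta)[\Delta_j,\Delta_j]\big].
\]
The right side can be integrated exactly in $u$. The weights $a_{j,l}$ are invariant under $\tau_j$, while $\Delta_j$ changes sign. Hence
\begin{align*}
 \E\int_0^1|\phi_j^{(l)}(u)|\,du
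 &\le s^{-l}\,\E\big[a_{j,l}\Delta_j^\top\{\nabla\Psi(\omega W+s\eta)-\nabla\Psi(\omega\tau_jW+s\eta)\}\big]\\
 &=2s^{-l}\,\E\big[a_{j,l}\Delta_j^\top\nabla\Psi(\omega W+s\eta)\big].
\end{align*}
Sum over $j$ first, and only then use $|\nabla\Psi|\le1/s$. With \eqref{eq:tworem}, this gives
\begin{equation}\label{eq:remterm}
 |\mathcal R|\le C\min\{\beta_2t^{-1},\,\beta_3t^{-3/2}\}\le C\min\{\beta t^{-1},\,\beta^2t^{-3/2}\}.
\end{equation}

\smallskip\noindent\emph{5. Integration.}
Take $t_0=\beta^2r^{-3/2}$. Integrate \eqref{eq:mainterm} and \eqref{eq:remterm} over $[t_0,1]$, switching between the two bounds in \eqref{eq:remterm} at $t=\beta^2$. By \eqref{eq:smoothing},
\[
 \varrho\le C\beta\log(er)+C\beta\sqrt\varr\,\log(1/t_0).
\]
Thus $\varrho\le C\beta\log(er)+C\beta^2\log^2(1/t_0)$. Since $\beta\log(er)\le1/2$, the last term is at most $C\beta\log(er)$.
\end{proof}

\section{Technical estimates for the recursion}\label{app:tech}

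In this appendix A1--A4 are in force, $Z$ is a generic observation, and $u,u_i,v$ are unit vectors.

\subsection{The martingale increments}

\begin{lemma}\label{lem:M}
Define $U_j$ and $M_j$ by \eqref{eq:UM}.

(a) Suppose that $\phi_k:\R^d\to\R^r$ and $[\phi_k]_4\le K$. Then $[U_j]_4\le CK/\alpha_j$. For $l=0,1,2$,
\begin{align}
 \|D^lM_j(x,Z)[u_1,\dots,u_l]\|_{p/(l+2)}&\le CK\sqrt{r_*}\,\wt x^2,\label{eq:Mstrong}\\
 \|v^\top D^lM_j(x,Z)[u_1,\dots,u_l]\|_2&\le CK\wt x^2 .\label{eq:Mweak}
\end{align}
In addition,
\begin{equation}\label{eq:Mlin}
 \|M_j(x,Z)+\alpha_jDU_j(x)\{F(x,Z)-h(x)\}\|_2\le CK\alpha_jd_*\wt x^2 .
\end{equation}

(b) Suppose that the $\phi_k$ are real-valued, of class $C^2$, and satisfy $\|D\phi_k(x)\|+\|D^2\phi_k(x)\|\le K\wt x^4$. Then $\Var(\sum_{k\le n}\phi_k(\theta_k))\le CnK^2$.
\end{lemma}
\begin{proof}
(a) The chain rule, H\"older's inequality and \eqref{eq:flow-der} give $[\E\phi_k(X_{j,k}(\cdot))]_4\le CK\lambda_{j,k}$. Summing over $k$ with \eqref{eq:kernel} bounds $[U_j]_4$. Write $F=F(x,Z)$ and $\alpha=\alpha_j$. The variable $M_j(x,Z)$ is obtained by centering
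\begin{equation}\label{eq:taylor}
 U_j(x-\alpha F)-U_j(x)=-\alpha DU_j(x)F+\alpha^2\int_0^1(1-t)D^2U_j(x-t\alpha F)[F,F]\,dt .
\end{equation}
Differentiate this identity $l\le2$ times in $x$.

The first term produces deterministic $r\times d$ matrices of norm at most $CK$, applied to $F$ or to one of its derivatives. By A2, its $L^p$ norm is at most $CK\sqrt{r_*}\wt x$. Its $L^2$ norm in the direction $v$ is at most $CK\wt x$.

The second term produces $\alpha^2$ times a derivative of $U_j$ of order at most four, applied to at most $l+2$ random vectors. Two of these vectors are $F$ or derivatives of $F$, with $L^p$ norm at most $L\sqrt{d_*}\wt x$. The others are derivatives of $x-t\alpha F$, with $L^p$ norm at most $1+L\alpha\sqrt{d_*}\le C$. Hence this term has $L^{p/(l+2)}$ norm at most $CK\alpha d_*\wt x^2$. Since $\alpha d_*\le c_*$, all three bounds follow.

(b) Lemma~\ref{lem:flow} now gives $\|DU_j(x)\|+\|D^2U_j(x)\|\le CK\wt x^4/\alpha_j$. Also $\|\wt{x-t\alpha F}\|_p\le C\wt x$. So \eqref{eq:taylor} yields $\|M_j(x,Z)\|_2\le CK\wt x^6$. The claim follows from \eqref{eq:doob}, orthogonality and $\|\wt{\theta_k}\|_p\le C$.
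\end{proof}

\subsection{The accumulated effect of replacements}

From now on $K=n^{-1/2}$, and $M_j,\delta_j,\Delta_j$ are those of Section~\ref{sec:proof-main}. Let $\mathcal G_k=\sigma(\eta,Z_i,Z_i':i\le k)$, with conditional expectation $\E_k$. Put $y_{j,k}=\theta_k-\tau_j\theta_k$ for $j\le k$. Then
\[
 y_{j,j}=-\alpha_j\{F(\theta_{j-1},Z_j)-F(\theta_{j-1},Z_j')\},
\]
and \eqref{eq:flow-lip} gives
\begin{equation}\label{eq:y}
 \|y_{j,k}\|_p\le C\alpha_j\sqrt{d_*}\,\lambda_{j,k},\qquad
 \sum_{j\le k}\|y_{j,k}\|_p^2\le C .
\end{equation}
The sum of the norms themselves can be of order $\sqrt{d_*}$. The next lemma avoids this loss.

\begin{lemma}\label{lem:key}
Let $c_j$ be real and $\mathcal G_j$-measurable, with $\|c_j\|_8\le z$ for all $j$. Then
\[
 \Big\|\sum_{j=1}^nc_j(\Delta_j-\delta_j)\Big\|_2\le C\sqrt{r_*}\,z .
\]
\end{lemma}
\begin{proof}
\emph{1. A stable recursion for the weighted perturbations.}
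Put $S_0=0$ and $S_k=\sum_{j\le k}c_jy_{j,k}$. For $j<k$ let
\[
 R_{j,k}=F(\theta_{k-1},Z_k)-F(\tau_j\theta_{k-1},Z_k)-DF(\theta_{k-1},Z_k)y_{j,k-1}.
\]
Subtracting the recursions for $\theta_k$ and $\tau_j\theta_k$ gives
\begin{gather*}
 S_k=S_{k-1}-\alpha_k\{DF(\theta_{k-1},Z_k)S_{k-1}+\zeta_k\},\\
 \zeta_k=c_k\{F(\theta_{k-1},Z_k)-F(\theta_{k-1},Z_k')\}+\sum_{j<k}c_jR_{j,k}.
\end{gather*}
Call the first term $\zeta_k^0$. Apply conditional Cauchy--Schwarz to $u^\top\zeta_k^0$ and take the supremum over $u$. By the first component of \eqref{eq:tn},
\[
 |\E_{k-1}\zeta_k^0|\le2L\wt{\theta_{k-1}}(\E_{k-1}c_k^2)^{1/2}.
\]
No dimension factor appears here. Thus $\|\E_{k-1}\zeta_k^0\|_4\le Cz$. H\"older's inequality gives $\|\zeta_k^0\|_4\le C\sqrt{d_*}\,z$.

Conditionally on $\mathcal G_{k-1}$, Taylor's formula and A2 give $\tn{R_{j,k}}\le L|y_{j,k-1}|^2$. Since $\alpha_kd_*\le1$,
\[
 \|\E_{k-1}c_jR_{j,k}\|_4+\sqrt{\alpha_k}\,\|c_jR_{j,k}\|_4\le Cz\|y_{j,k-1}\|_{16}^2 .
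\]
Summing over $j$ with \eqref{eq:y}, we obtain $\|\E_{k-1}\zeta_k\|_4+\sqrt{\alpha_k}\|\zeta_k\|_4\le Cz$. Lemma~\ref{lem:stab} now yields
\begin{equation}\label{eq:S}
 \|S_k\|_4\le Cz .
\end{equation}

\smallskip\noindent\emph{2. Interchanging the two time sums.}
By \eqref{eq:doob},
\[
 \Delta_j-\delta_j=\sum_{k>j}\{M_k(\theta_{k-1},Z_k)-M_k(\tau_j\theta_{k-1},Z_k)\}.
\]
Hence $\sum_jc_j(\Delta_j-\delta_j)=\sum_k\Xi_k$, where
\[
 \Xi_k=\sum_{j<k}c_j\{M_k(\theta_{k-1},Z_k)-M_k(\tau_j\theta_{k-1},Z_k)\}.
\]
The $\Xi_k$ are martingale differences for $(\mathcal G_k)$, because $\E M_k(x,Z)=0$ for every $x$. Expand $M_k(\cdot,Z_k)$ around $\theta_{k-1}$. The linear terms add up to $DM_k(\theta_{k-1},Z_k)S_{k-1}$. Applying \eqref{eq:Mstrong} conditionally on $\mathcal G_{k-1}$ gives
\[
 \|\Xi_k\|_2\le CK\sqrt{r_*}\Big\{\big\|\wt{\theta_{k-1}}^2S_{k-1}\big\|_2
 +\sum_{j<k}\big\|c_j(\wt{\theta_{k-1}}+\wt{\tau_j\theta_{k-1}})^2|y_{j,k-1}|^2\big\|_2\Big\}.
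\]
By H\"older's inequality, \eqref{eq:S} and \eqref{eq:y}, the expression in braces is at most $Cz$. The $\Xi_k$ are orthogonal and $\sqrt n\,K=1$, which proves the lemma.
\end{proof}

\subsection{One and two replacements}

\begin{lemma}\label{lem:second}
We have $\|\delta_j\|_8+\|\Delta_j\|_6\le C\sqrt{r_*/n}$. For $i<j$, we have $\tau_j\delta_i=\delta_i$ and $\Delta_i-\tau_j\Delta_i=\Delta_j-\tau_i\Delta_j$, and
\[
 \|\delta_j-\tau_i\delta_j\|_6+\|\Delta_j-\tau_i\Delta_j\|_6\le C\sqrt{r_*/n}\;\alpha_i\sqrt{d_*}\,\lambda_{i,j}.
\]
\end{lemma}
\begin{proof}
The two identities follow from the definitions, and the bound on $\|\delta_j\|_8$ follows from \eqref{eq:Mstrong}. Define the random function
\[
 \Lambda_j(y)=\sum_{k=j+1}^nM_k(X_{j,k-1}(y),Z_k),
\]
which depends only on $Z_{j+1},\dots,Z_n$. For $l=1,2$, the $l$th derivatives of its summands are martingale differences. By the chain rule, \eqref{eq:Mstrong} and Lemma~\ref{lem:flow}, they have $L^6$ norm at most $CK\sqrt{r_*}\wt y^2\lambda_{j,k}$. So \eqref{eq:smooth} and \eqref{eq:kernel} give
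\begin{equation}\label{eq:Lambda}
 \|D^l\Lambda_j(y)[u_1,\dots,u_l]\|_6\le CK\sqrt{r_*}\,\alpha_j^{-1/2}\wt y^2\qquad(l=1,2).
\end{equation}
Now put
\[
 J_j(x,z)=M_j(x,z)+\Lambda_j(x-\alpha_jF(x,z))-\Lambda_j(x).
\]
Then $\Delta_j=J_j(\theta_{j-1},Z_j)-J_j(\theta_{j-1},Z_j')$. With $F=F(x,Z_j)$, the last two terms of $J_j(x,Z_j)$ add up to
\[
 -\alpha_j\int_0^1D\Lambda_j(x-t\alpha_jF)F\,dt .
\]
Condition on $Z_j$ and apply \eqref{eq:Lambda} to this expression and to its derivative in $x$. There remain at most four factors that depend on $Z_j$, each in $L^p$. One of them has norm at most $L\sqrt{d_*}\wt x$. The others are at most two factors $\wt{x-t\alpha_jF}$ and one derivative of $x-t\alpha_jF$. Since $\sqrt{\alpha_jd_*}\le1$, we obtain, together with \eqref{eq:Mstrong},
\[
 \|J_j(x,Z_j)\|_6+\|DJ_j(x,Z_j)u\|_6\le CK\sqrt{r_*}\,\wt x^3 .
\]
The same bound holds with $Z_j'$. This bounds $\|\Delta_j\|_6$.

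For $i<j$, the swap $\tau_i$ changes only the argument $\theta_{j-1}$ of $J_j$ and of $M_j$. These two random functions are independent of $\mathcal G_{j-1}$. Integrating their derivatives along the segment from $\theta_{j-1}$ to $\tau_i\theta_{j-1}$ bounds both differences by
\[
 CK\sqrt{r_*}\,\big\|(\wt{\theta_{j-1}}+\wt{\tau_i\theta_{j-1}})^3|y_{i,j-1}|\big\|_6 .
\]
H\"older's inequality and \eqref{eq:y} complete the proof.
\end{proof}

\section{Proof of Corollary~\ref{cor:coverage}}

Let $x_1,\dots,x_B$ be the independent copies of $T_n$ given by the $B$ runs. Put $q'=Bq/(B-1+q)\in(0,B)$. By the definition of $\widehat S$, the event $V\ts\in\mathcal C$ says that $(\sum_iu^\top x_i)^2\le q'\sum_i(u^\top x_i)^2$ for all $u$. Optimizing over the length of $u$ shows that this is equivalent to
\begin{equation}\label{eq:hotelling}
 \sum_{i=1}^B(1-u^\top x_i)^2\ge B-q'\qquad\text{for all }u\in\R^r .
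\end{equation}
Fix all the vectors except $x_j$, and put $w(u)=B-q'-\sum_{i\ne j}(1-u^\top x_i)^2$. The set $\mathcal K=\{w>0\}$ is convex. Condition \eqref{eq:hotelling} reads $|1-u^\top x_j|\ge\sqrt{w(u)}$ for all $u\in\mathcal K$. If $\mathcal K$ is empty, every $x_j$ satisfies it. Otherwise $1-u^\top x_j$ must have constant sign on the connected set $\mathcal K$. The admissible $x_j$ then form the union of the two disjoint closed convex sets
\[
 \bigcap_{u\in\mathcal K}\big\{x:\ \pm(1-u^\top x)\ge\sqrt{w(u)}\big\}.
\]
Thus replacing one $x_j$ by an independent $\mathcal N(0,\Sigma_n)$ vector changes the probability of \eqref{eq:hotelling} by at most $2\dc(T_n,\Sigma_n^{1/2}\eta)$. After $B$ replacements the sample is Gaussian, and the probability is exactly $\ell$.\hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{abg} B.~Agrawalla, K.~Balasubramanian and P.~Ghosal. Statistical inference for linear functionals of online least-squares SGD when $t\gtrsim d^{1+\delta}$. arXiv:2510.19734, 2025.
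\bibitem{ball} K.~Ball. The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} 10 (1993), 411--420.
\bibitem{bns} D.~Belomestny, A.~Naumov and S.~Samsonov. Lower bounds on inference complexity for Polyak--Ruppert averaged stochastic gradient descent. arXiv:2611.01155, 2026.
\bibitem{bentkus} V.~Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113 (2003), 385--402.
\bibitem{mart} Berry--Esseen bounds for multivariate martingale difference sequences in the convex distance. arXiv:2612.21113, 2026.
\bibitem{butyrin} B.~Butyrin et al. Improved central limit theorem and bootstrap approximations for linear stochastic approximation. Preprint, 2025.
\bibitem{bmns} B.~Butyrin, E.~Moulines, A.~Naumov and S.~Samsonov. Sharp Gaussian approximation for Polyak--Ruppert averaged linear stochastic approximation. arXiv:2611.15442, 2026.
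\bibitem{cai} Z.-J.~Cai, J.-C.~Yang and Z.-S.~Zhang. Improved Berry--Esseen bounds for multivariate nonlinear statistics in convex distance. arXiv:2610.10022, 2026.
\bibitem{ck} W.~Chang and A.~K.~Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.
\bibitem{chatterjee} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.
\bibitem{ehrhard} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53 (1983), 281--301.
\bibitem{fk} X.~Fang and Y.~Koike. Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{fr} X.~Fang and A.~R\"ollin. Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. \emph{Bernoulli} 21 (2015), 2157--2189.
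\bibitem{gotze} F.~G\"otze. On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} 19 (1991), 724--739.
\bibitem{hntw} D.~Huang, J.~Niles-Weed, J.~A.~Tropp and R.~Ward. Matrix concentration for products. \emph{Found. Comput. Math.} 22 (2022), 1767--1799.
\bibitem{im} R.~Ibragimov and U.~K.~M\"uller. $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28 (2010), 453--468.
\bibitem{pj} B.~T.~Polyak and A.~B.~Juditsky. Acceleration of stochastic approximation by averaging. \emph{SIAM J. Control Optim.} 30 (1992), 838--855.
\bibitem{portnoy} S.~Portnoy. On the central limit theorem in $\R^p$ when $p\to\infty$. \emph{Probab. Theory Related Fields} 73 (1986), 571--583.
\bibitem{rm} H.~Robbins and S.~Monro. A stochastic approximation method. \emph{Ann. Math. Statist.} 22 (1951), 400--407.
\bibitem{ruppert} D.~Ruppert. Efficient estimations from a slowly convergent Robbins--Monro process. Technical report, Cornell University, 1988.
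\bibitem{samsonov} S.~Samsonov, E.~Moulines, Q.-M.~Shao, Z.-S.~Zhang and A.~Naumov. Gaussian approximation and multiplier bootstrap for Polyak--Ruppert averaged linear stochastic approximation with applications to TD learning. arXiv:2405.16644, 2024.
\bibitem{sy} M.~Schulte and J.~E.~Yukich. Multivariate second order Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.} 24 (2019).
\bibitem{sz19} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. \emph{Ann. Probab.} 47 (2019), 61--108.
\bibitem{shao} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms. \emph{Bernoulli} 28 (2022), 1548--1576.
\bibitem{sz25} Q.-M.~Shao and Z.-S.~Zhang. Berry--Esseen bounds for functionals of independent random variables. \emph{Stochastic Process. Appl.} (2025).
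\bibitem{shesh} M.~Sheshukova, S.~Samsonov, D.~Belomestny, E.~Moulines, Q.-M.~Shao, Z.-S.~Zhang and A.~Naumov. Gaussian approximation and multiplier bootstrap for stochastic gradient descent. arXiv:2502.06719, 2025.
\bibitem{wu} W.~Wu, G.~Li, Y.~Wei and A.~Rinaldo. Statistical inference for policy evaluation with temporal difference learning. arXiv:2410.16106, 2024.
\bibitem{zhilova} M.~Zhilova. Sharp and explicit Berry--Esseen inequalities over convex sets. arXiv:2611.13106, 2026.
\bibitem{zhu} W.~Zhu, Z.~Lou, Z.~Wei and W.~B.~Wu. High confidence level inference is almost free using parallel stochastic optimization. arXiv:2401.09346, 2024.
\end{thebibliography}

\end{document}
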